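\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Linear bound on the localization widths of Lyapunov vectors
in dilute many-hard-disk systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the localization of the Lyapunov vectors of $N$ hard
disks at low density $\rho$, using the exact tangent dynamics and the
collision statistics of molecular chaos. For the two-dimensional gas, the
mean weight of the $n$-th Gram--Schmidt vector outside its $K$ largest
particle components is at most $C(\sqrt{n/K}+\rho^{1/4})$, where $C$ is an
absolute constant. Its localization width is therefore at most
$CnN^{C\rho^{1/4}}$, which becomes a bound linear in $n$ and independent of
$N$ in the low density limit. At a fixed small density, almost all of the
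weight remains on $O(n)$ disks in the thermodynamic limit. The first $n$
vectors together occupy a number of disks of order exactly $n$. For the
quasi-one-dimensional system with independent nearest-neighbor collisions,
we prove that the width of the leading vector has a limit as $\rho\to0$, and
that this limit lies between $2+c$ and $7.1$ for every $N\geq4$, with $c>0$
independent of $N$. The limiting value $2$ suggested by simulations is thus
not attained in this model.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a chaotic many-particle system give the rates at
which small perturbations grow. The Lyapunov vectors show which particles
take part in this growth. In hard-disk fluids the vectors belonging to the
largest exponents are concentrated on a small, moving group of particles
\cite{Mil02,For04}, and the same is seen for covariant vectors
\cite{Bos10,Mor12}.

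Taniguchi and Morriss \cite{Tan03} measured this effect by the localization
width $\W^{(n)}$, the exponential of the entropy of the particle weights in
the $n$-th vector. At low density they found a branch of small widths that
increase linearly with $n$, both in a quasi-one-dimensional system and in a
square system. The branch appeared at the densities where the Krylov
relation $\lambda^{(1)}\sim-\rho\ln\rho$ holds, and $\W^{(1)}$ seemed to
approach $2$. They later proposed that, in the quasi-one-dimensional system,
$\W^{(n)}\to2$ for all $n$ below a bending point near $0.432N$ \cite{Tan05a}.
They also described the motion of the leading vector by a brick accumulation
model \cite{Tan05b}. This is a one-dimensional form of the clock model of van
Zon, van Beijeren and Dellago \cite{Zon98}, from which kinetic theory obtains
the largest exponent \cite{Zon02}. These statements about the widths rest on
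simulations and heuristic arguments. The dependence on $N$ is likewise known
from fits. For example, Forster \emph{et al.} \cite{For04} found that the
fraction of components carrying the leading vector decreases roughly as
$N^{-0.76}$. We are not aware of a derivation of any bound that shows the
localization of the $n$-th vector uniformly in $N$.

The main purpose of this paper is to derive such a bound for the
two-dimensional gas under molecular chaos. It holds for every $n$ and $N$ at
nonzero density, and it is linear in $n$. The derivation also shows how
localization follows from the Krylov relation. The volume spanned by $n$
vectors cannot grow faster than $n\lambda^{(1)}$, while a collision involving
a disk on which these vectors have appreciable weight multiplies it by a
power of $1/\rho$. Only $O(n)$ disks can therefore have such weight. The idea
of deducing localization from a growth rate is borrowed from directed
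polymers \cite{Car02,Com03}, whose relation to the leading Lyapunov vector
was pointed out in Ref.~\cite{Pik98}. Polymer weights are positive, whereas
tangent vectors can cancel. In place of positivity we use the monotone
quadratic form of dispersing billiards \cite{Sin70,Woj85}, which also lets us
treat all the vectors together.

Our second purpose is to examine the limiting value $2$ in the
quasi-one-dimensional system. With the collision statistics of the brick
model, we show that the limit of $\W^{(1)}$ exists, is bounded uniformly in
$N$, and is strictly larger than $2$.

The paper is organized as follows. Section~\ref{sec:def} defines the models
and the widths. Section~\ref{sec:sq} states and proves the bound for the
two-dimensional gas. Section~\ref{sec:qd} treats the quasi-one-dimensional
system, and Sec.~\ref{sec:con} gives conclusions and open points. Two
inequalities used in Sec.~\ref{sec:sq} are derived in
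Appendices~\ref{app:A} and \ref{app:B}. Throughout, $C$ and $c$ denote
positive constants that do not depend on $N$, $n$ or $\rho$ and may change
from line to line.

\section{Collision Statistics and Localization Width}
\label{sec:def}

We consider $N\geq4$ disks of radius $R$ and unit mass, at density
$\rho=N\pi R^2/(L_xL_y)$. Their velocities $V=(v_1,\dots,v_N)$ satisfy
$\sum_iv_i=0$ and $\sum_i|v_i|^2=2N$. Lengths are measured in a unit $\ell$
of the order of the mean free path, and we put
\begin{equation}
\eps=2R/\ell,\qquad \Lambda=\ln(1/\eps).
\end{equation}
A tangent vector is written $y=(x,p)$, where $x=\delta q/\ell$ and
$p=\delta p$ belong to $\mathbb{R}^{2N}$.

In free flight $\dot x=p$ and $\dot p=0$. Consider a collision of disks $i$
and $j$ with relative velocity $g=g_{ij}=v_i-v_j$ and unit normal
$\hat\sigma$, where $g\cdot\hat\sigma=-|g|\cos\phi$ and $|\phi|<\pi/2$. Let
$w$ be a unit vector perpendicular to $g$. Let $b\in\mathbb{R}^{2N}$ have the
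components $b_i=w$, $b_j=-w$ and no others. Let $\mathsf{R}$ be the
reflection of $\mathbb{R}^{2N}$ that subtracts
$\hat\sigma\,\hat\sigma\cdot(x_i-x_j)$ from $x_i$ and adds it to $x_j$. The
collision maps $V$ to $\mathsf{R}V$, and its exact linearization
\cite{Del96,Zon02} is
\begin{equation}
x\to\mathsf{R}x,\qquad
p\to\mathsf{R}\left[p+\frac{\kappa}{\eps}\,b\,(b\cdot x)\right],\qquad
\kappa=\frac{|g|}{\cos\phi}.
\label{coll}
\end{equation}
Up to a constant factor, the Euclidean norm used in Ref.~\cite{Tan03}, where
$R=1$, is
\begin{equation}
\|y\|^2=|x|^2+\mu^2|p|^2,\qquad \mu=\eps/2 .
\end{equation}

The assumption of molecular chaos enters only through the law of the
collision sequence. We use two such laws.

\begin{itemize}
\item[{[SQ]}] \emph{Square system.} We take $\ell=L_xL_y/(4RN)$, so that
$\eps=8\rho/\pi$. Each pair collides with an angle in $d\phi$ at the
Boltzmann rate $(|g_{ij}|/2N)\cos\phi\,d\phi$. This is Kac's process for hard
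disks \cite{Kac56}. The initial velocities have the uniform (microcanonical)
distribution, which is stationary.
\item[{[QD]}] \emph{Quasi-one-dimensional system.} The disks form a ring and
$\eps$ is proportional to $\rho$. As in the brick model \cite{Tan05b}, the
bonds $(i,i+1)$ collide at the times of independent Poisson processes, whose
rate we take to be $1$. At each collision $(g,\hat\sigma)$ is drawn
independently from a fixed probability density.
\end{itemize}

Equation (\ref{coll}) shows that $x\cdot p$ increases by
$(\kappa/\eps)(b\cdot x)^2$ in a collision. In free flight it increases at
the rate $|p|^2$. Since $V\cdot b=0$, the dynamics [SQ] preserves the
conditions
\begin{equation}
\sum_ix_i=\sum_ip_i=0,\qquad V\cdot x=V\cdot p=0,\qquad x\cdot p\geq0 .
\label{cone}
\end{equation}
Let $y^{(1)},\dots,y^{(n)}$ be solutions that are orthonormal at $t=0$ and
whose whole span satisfies (\ref{cone}). Their initial values may depend on
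the past, but not on later collisions. Let $F_m(t)$ be the span of the first
$m$ of them, and let $e^{(m)}(t)$ be the vectors obtained from them by
Gram--Schmidt orthonormalization in the norm $\|\cdot\|$.

This includes the usual Lyapunov vectors \cite{Ben80} of the positive
exponents. Those vectors are determined by the past, and they span solutions
that tend to zero as $t\to-\infty$. For such a solution the conservation laws
give the equalities in (\ref{cone}), and the monotonicity of $x\cdot p$ gives
the inequality. In the model [QD] we consider only $n=1$, and we require only
$\sum_ix_i=\sum_ip_i=0$.

Let $\gamma_j^{(m)}$ be the contribution of disk $j$ to $\|e^{(m)}\|^2=1$.
For a nonempty index set $I\subset\{1,\dots,n\}$, an overbar denotes the
arithmetic mean over $m\in I$. We define
\begin{equation}
\gamma_j^I=\overline{\gamma_j^{(m)}},\qquad
S^I=-\sum_j\gamma_j^I\ln\gamma_j^I,\qquad
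\W^I=\exp\av{S^I},
\end{equation}
where $\av{X}=\limsup_{T\to\infty}T^{-1}\int_0^T\E X(t)\,dt$ and $\E$ is the
expectation. In a stationary state this is the ordinary average. The choice
$I=\{n\}$ gives the width $\W^{(n)}$ of Ref.~\cite{Tan03}. The choice
$I=\{1,\dots,n\}$ gives a joint width of the first $n$ vectors, which we
denote by $\W^{[n]}$. Finally, if
$\tilde\gamma_1^I\geq\tilde\gamma_2^I\geq\cdots$ are the weights in
decreasing order, then
\begin{equation}
\mathcal{T}^I(K)=\sum_{j>K}\tilde\gamma_j^I
\end{equation}
is the weight outside the $K$ heaviest disks.

\section{Lyapunov Index Dependence of the Localization at Low Density}
\label{sec:sq}

\subsection{Linear Bound on the Localization Widths}

\noindent\textbf{Result 1.} \emph{There is an absolute constant $C$ with the
following property. In the model} [SQ] \emph{with $\rho\leq0.05$, for all $N$
and $n$, every nonempty $I\subset\{1,\dots,n\}$ and every integer $K\geq1$,}
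\begin{eqnarray}
\av{\mathcal{T}^I(K)}&\leq&C\left(\sqrt{n/K}+\rho^{1/4}\right),
\label{tail}\\
\W^I&\leq&C\,n\,N^{C\rho^{1/4}} .
\label{width}
\end{eqnarray}

We note three consequences.

First, $\W^{(n)}\leq Cn$ whenever $\ln N\leq\rho^{-1/4}$. In particular this
holds in the low density limit for every $N$.

Second, the order $n$ is exact for the joint width. A disk has four
coordinates and the $e^{(m)}$ are orthonormal, so
$\sum_{m\leq n}\gamma_j^{(m)}\leq4$. Hence, in the same range of $N$,
\begin{equation}
n/4\leq\W^{[n]}\leq Cn .
\end{equation}

Third, Eq.~(\ref{tail}) allows $N\to\infty$ at fixed density. Let
$C_\Theta^{(n)}$ be the smallest fraction of the disks whose ordered mean
weights add up to more than $\Theta$ \cite{Mil02,Tan03}. If $\rho^{1/4}$ is
below a small constant times $1-\Theta$, then for all $N$
\begin{equation}
C_\Theta^{(n)}\leq\frac{C}{(1-\Theta)^2}\,\frac{n}{N}.
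\end{equation}
For fixed $n$ this fraction therefore vanishes as $1/N$, which is the fastest
rate possible.

The proof uses two inequalities. The first, derived in
Appendix~\ref{app:A}, is an upper bound of the Krylov form.

\medskip\noindent[A] \emph{There is an absolute constant $C_0$ such that every
solution with a bounded initial value satisfies
$\E\ln(|x(T)|^2+|p(T)|^2)\leq C_0\Lambda T+O(1)$. The term $O(1)$ may depend
on $N$ and $\eps$, but not on $T$.}

\medskip
The second, derived in Appendix~\ref{app:B}, recovers a displacement from the
combinations of its components that enter Eq.~(\ref{coll}). Put
\begin{equation}
\alpha_{ij}(x)=g_{ij}\times(x_i-x_j)=\pm|g_{ij}|\,b\cdot x .
\end{equation}
Given any division of the pairs $i<j$ into ``heavy'' and ``light'' ones,
define
\begin{equation}
\nu=\frac1N\sum_{\rm heavy}|g_{ij}|,\qquad
\Delta(x)=\frac1N\sum_{\rm light}\alpha_{ij}(x)^2 .
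\label{nudelta}
\end{equation}
Thus $\nu$ is the total collision rate of the heavy pairs.

\medskip\noindent[B] \emph{There is a set $\mathcal{G}$ of velocity
configurations, of probability at least $1-C/N$, with the following property.
Let $V\in\mathcal{G}$, and let the vectors $x^{(m)}$, $m\in I$, satisfy
$|x^{(m)}|\leq1$, $\sum_ix_i^{(m)}=0$ and $V\cdot x^{(m)}=0$. Then for every
division of the pairs there is a set $\mathcal{A}$ of at most $C\nu$ disks
such that}
\begin{equation}
\overline{\sum_{i\notin\mathcal{A}}|x_i^{(m)}|^2}
\leq C\left(\overline{\Delta(x^{(m)})}+\sqrt{\nu/N}\right).
\label{rigid}
\end{equation}

\subsection{Growth of the Lyapunov Vectors in Collisions}

Put $\tau=\eps^{1/2}$ and consider the three quadratic forms
\begin{equation}
M(y)=|x|^2,\qquad H(y)=|x|^2+2\tau\,x\cdot p,\qquad G(y)=\|y\|^2 .
\end{equation}
For each of these forms $X$, let $D_X^{(m)}(t)$ be the minimum of $X$ on
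$y^{(m)}(t)+F_{m-1}(t)$. It equals the ratio of the Gram determinants of $X$
for the first $m$ and the first $m-1$ solutions.

Along a solution satisfying (\ref{cone}), $M$ is continuous and its
derivative $2x\cdot p$ is nonnegative and nondecreasing. So $M$ is
nondecreasing and convex, and $M(t)\leq H(t)\leq M(t+\tau)$. Taking minima,
we find that $D_M^{(m)}$ is nondecreasing and that
\begin{equation}
D_M^{(m)}(t)\leq D_H^{(m)}(t)\leq D_M^{(m)}(t+\tau).
\label{sandwich}
\end{equation}

Let $t_*$ be the smaller of $1$ and the first collision time. Every solution
in $F_n$ satisfies
$M(t_*)\geq|x(0)|^2+t_*^2|p(0)|^2\geq t_*^2\|y(0)\|^2$. Hence $M$ and $H$ are
positive definite on $F_n(t)$ for $t\geq1$, and $D_M^{(m)}(1)\geq t_*^2$. The
total collision rate is bounded at fixed $N$, so $\E|\ln t_*|$ is finite. On
the other hand, $D_H^{(m)}\leq H(y^{(m)})\leq2(|x|^2+|p|^2)$, where $(x,p)$
is $y^{(m)}$. Inequality [A] now gives
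\begin{equation}
\E\left[\ln D_X^{(m)}(T)-\ln D_X^{(m)}(1)\right]\leq C_0\Lambda T+O(1),
\qquad X=M,\,H .
\label{budget}
\end{equation}

The form $H$ is useful because every contribution to its growth is
nonnegative. Let $f^{(m)}=(x^{(m)},p^{(m)})$ be the Gram--Schmidt vectors of
$y^{(1)},\dots,y^{(n)}$ with respect to $H$. In particular $|x^{(m)}|\leq1$.
In free flight, differentiation of the Gram determinants gives
\begin{equation}
\frac{d}{dt}\ln D_H^{(m)}=2x^{(m)}\cdot p^{(m)}+2\tau|p^{(m)}|^2
\geq2\tau|p^{(m)}|^2 .
\label{flight}
\end{equation}
In a collision $H$ increases by the rank-one form
$(2\kappa/\tau)(b\cdot x)^2$, because $\tau^2=\eps$. Define
\begin{equation}
s_{ij}^{(m)}=\frac1{|g_{ij}|}\sum_{l\leq m}\alpha_{ij}(x^{(l)})^2,
\qquad s_{ij}^{(0)}=0 .
\end{equation}
A collision of the pair $(i,j)$ multiplies the $m$-th Gram determinant by
$1+2s_{ij}^{(m)}/(\tau\cos\phi)$. The ratio of this factor to the one for
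$m-1$ is smallest at $\cos\phi=1$. The collision occurs at the rate
$|g_{ij}|/N$. Adding the contributions of flights and collisions and using
Eq.~(\ref{budget}), we obtain for every $m\leq n$
\begin{equation}
\av{2\tau|p^{(m)}|^2+\frac1N\sum_{i<j}|g_{ij}|
\ln\frac{\tau+2s_{ij}^{(m)}}{\tau+2s_{ij}^{(m-1)}}}\leq C_0\Lambda .
\label{sumrule}
\end{equation}
Every term in this average is nonnegative.

Put $\eta=\eps^{1/3}$. Call a pair heavy if $s_{ij}^{(n)}>\eta$, and light
otherwise. When Eq.~(\ref{sumrule}) is summed over $m\leq n$, the logarithms
add up to $\ln(1+2s_{ij}^{(n)}/\tau)$. For a heavy pair this exceeds
$\ln(\eta/\tau)=\Lambda/6$. The factor $\Lambda$ cancels, leaving
\begin{equation}
\av{\nu}\leq6C_0\,n .
\label{heavy}
\end{equation}
For a light pair $\tau+2s_{ij}^{(m)}\leq3\eta$. Since $\ln z\geq1-1/z$, the
logarithm in Eq.~(\ref{sumrule}) is then at least
$2\alpha_{ij}(x^{(m)})^2/(3\eta|g_{ij}|)$. Thus, for each $m\leq n$,
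\begin{equation}
\av{\Delta(x^{(m)})}\leq\tfrac32C_0\,\eta\Lambda,\qquad
\av{\mu^2|p^{(m)}|^2}\leq C_0\,\tau\Lambda .
\label{light}
\end{equation}
The second bound comes from the first term of Eq.~(\ref{sumrule}) and
$\mu\leq\tau$.

\subsection{Amplitudes of the Lyapunov Vector Components}

We next pass from $f^{(m)}$ to the Euclidean vector $e^{(m)}$. Put
$u_m=1-D_M^{(m)}/D_H^{(m)}$, which lies in $[0,1]$. By Eq.~(\ref{sandwich}),
\[
u_m(t)\leq\ln D_M^{(m)}(t+\tau)-\ln D_M^{(m)}(t).
\]
Since $D_M^{(m)}$ is nondecreasing, the integral of the right-hand side over
$[1,T]$ is at most $\tau[\ln D_M^{(m)}(T+\tau)-\ln D_M^{(m)}(1)]$.
Equation (\ref{budget}) gives
\begin{equation}
\av{u_m}\leq C_0\,\tau\Lambda .
\label{ubound}
\end{equation}

Write $f^{(m)}=a\,e^{(m)}+r$ with $r\in F_{m-1}$. Because $G\geq M$, we have
$a^2=D_G^{(m)}/D_H^{(m)}\geq1-u_m$. Consequently
$\|r\|^2=\|f^{(m)}\|^2-a^2\leq\mu^2|p^{(m)}|^2+u_m$. Let $\Pi$ be the
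projection onto the components of the disks outside a set $\mathcal{A}$. Then
\begin{eqnarray}
\|\Pi e^{(m)}\|^2&\leq&a^2\|\Pi e^{(m)}\|^2+u_m
\;\leq\;2\|\Pi f^{(m)}\|^2+2\|r\|^2+u_m\nonumber\\
&\leq&2\sum_{i\notin\mathcal{A}}|x_i^{(m)}|^2+4\mu^2|p^{(m)}|^2+3u_m .
\label{compare}
\end{eqnarray}

Take for $\mathcal{A}$ the set supplied by [B]. If $V\in\mathcal{G}$ and
$C\nu\leq K$, then $\mathcal{T}^I(K)$ is at most the weight outside
$\mathcal{A}$. In all other cases it is at most $1$. We may assume $K\leq N$,
since $\mathcal{T}^I(K)=0$ otherwise. The indicator of $C\nu>K$ is at most
$\sqrt{C\nu/K}$, so Eqs.~(\ref{rigid}) and (\ref{compare}) give
\begin{equation}
\mathcal{T}^I(K)\leq\mathbf{1}_{V\notin\mathcal{G}}+C\sqrt{\nu/K}
+C\,\overline{\left[\Delta(x^{(m)})+\mu^2|p^{(m)}|^2+u_m\right]} .
\end{equation}
We average this inequality using Eqs.~(\ref{heavy}), (\ref{light}) and
(\ref{ubound}), together with $\av{\sqrt\nu}\leq\sqrt{\av{\nu}}$. The result
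is at most $C/N+C\sqrt{n/K}+C\eps^{1/3}\Lambda$. Since $1/N\leq\sqrt{n/K}$
and $\eps^{1/3}\Lambda\leq C\rho^{1/4}$, this proves Eq.~(\ref{tail}).

To bound the entropy, compare the ordered weights with the probability
distribution $q_j=n/[(n+j-1)(n+j)]$, $j\geq1$. Gibbs' inequality and
summation by parts give
\begin{equation}
S^I\leq-\sum_j\tilde\gamma_j^I\ln q_j
\leq\ln n+2\sum_j\tilde\gamma_j^I\ln\left(1+\frac jn\right)
\leq\ln n+2\sum_{K=0}^{N-1}\frac{\mathcal{T}^I(K)}{n+K}.
\end{equation}
The terms with $K<n$ contribute at most $1$ to the last sum. By
Eq.~(\ref{tail}), the other terms contribute on average at most
\[
C\sum_{K\geq n}\sqrt n\,K^{-3/2}+C\rho^{1/4}\ln N\leq C+C\rho^{1/4}\ln N .
\]
This proves Eq.~(\ref{width}) and completes the proof of Result 1.

\section{Low Density Limit in the Quasi-One-Dimensional System}
\label{sec:qd}

In the brick model \cite{Tan05b} each disk has an integer height $h_i$, and a
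collision on the bond $(i,i+1)$ acts as
\begin{equation}
h_i,\ h_{i+1}\ \to\ \max(h_i,h_{i+1})+1 .
\label{brick}
\end{equation}
Let $h_*$ be the greatest height, and let $U_N=\limsup_{t\to\infty}\E
h_*(t)/t$. The rule (\ref{brick}) is monotone and commutes with a common
shift of the heights, so $U_N$ does not depend on the initial heights.

\medskip\noindent\textbf{Result 2.} \emph{In the model} [QD] \emph{the limit
$\W_0(N)=\lim_{\rho\to0}\W^{(1)}$ exists. There is a constant $c>0$,
depending only on the density of $(g,\hat\sigma)$, such that for every
$N\geq4$}
\begin{equation}
2+c\;\leq\;\W_0(N)\;\leq\;U_N\;<\;7.1 .
\label{result2}
\end{equation}

\subsection{Limiting Form of the Lyapunov Vector}

We first justify the rule (\ref{brick}), keeping the amplitudes that it
discards. Normalize the vector by $|x|^2+|p|^2=1$ at time $0$. Choose a bond
$(k,k+1)$ on which $|x_k-x_{k+1}|^2+|p_k-p_{k+1}|^2$ is largest. Since $x$
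and $p$ have zero sums, this maximum is bounded below by a positive number
depending only on $N$. Call the interval $[0,1]$ a \emph{sweep} if it
contains exactly $N-1$ collisions, on the bonds starting at
$k,k+1,\dots,k+N-2$ in this order. A sweep has probability
$\pi_N=e^{-N}/(N-1)!$.

Condition on a sweep, set all heights to $0$ at time $0$, and update them by
Eq.~(\ref{brick}). Let $\eps\to0$ along a sequence on which $k$ is fixed and
$y(0)$ converges. We claim that, for almost every realization of the
collisions, each disk $i$ that has collided satisfies
\begin{equation}
\eps^{h_i}\left(x_i(t),p_i(t)\right)\to
\left((t-t_i)\beta_i,\ \beta_i\right),\qquad\beta_i\neq0 .
\label{clock}
\end{equation}
Here $t_i$ is the time of the last collision of disk $i$, and the two disks
leaving a collision have opposite vectors $\beta$.

The proof is by induction on the collisions. Let disks $i$ and $j$ collide at
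time $t$, and put $h=\max(h_i,h_j)$. Just before the collision,
$\eps^h(x_i-x_j)$ tends to an affine function $z(t)$. We check that $z$ is
not identically zero. At the first collision this follows from the choice of
$k$. At every later collision $h\geq1$, so disks that have not yet collided
do not contribute, and there are three cases.
\begin{itemize}
\item If $h_i>h_j$, then $z=(t-t_i)\beta_i$, and similarly if $h_j>h_i$.
\item If $h_i=h_j$ and $t_i\neq t_j$, then
$z=(t-t_i)\beta_i-(t-t_j)\beta_j$, which is nonzero at $t=t_i$.
\item If $t_i=t_j$, the two disks last collided with each other, and
$z=2(t-t_i)\beta_i$.
\end{itemize}
Given the earlier collisions, $t$ and the direction of $w$ have a joint
density. Hence $w\cdot z(t)\neq0$ almost surely. Equation (\ref{coll}) then
gives Eq.~(\ref{clock}) at the height $h+1$, with
\begin{equation}
\beta_i=-\beta_j=\kappa\,[w\cdot z(t)]\,w',\qquad
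w'=w-2\hat\sigma(\hat\sigma\cdot w).
\label{beta}
\end{equation}
This completes the induction.

After the sweep all disks have collided. Since $\mu\to0$, the weights
$\gamma_i^{(1)}$ tend to limits proportional to $(t-t_i)^2|\beta_i|^2$ on the
disks of height $h_*$, and to zero on the others. If a disk has height $h_*$,
its last partner has not collided again, for otherwise the partner would be
higher. The highest disks therefore form pairs with equal weights. If $K_*$
is their number, the entropy $S_0(t)$ of the limiting weights satisfies
\begin{equation}
\ln2\leq S_0\leq\ln K_* .
\label{S0}
\end{equation}

The recursion (\ref{beta}) is linear, and $y(0)$ enters it only through the
scalar $w\cdot z$ of the first collision. Hence $S_0$ does not depend on
$y(0)$. By bounded convergence and the compactness of the unit sphere, the
expected entropy at each $t>1$ tends to $\E S_0(t)$ uniformly in $y(0)$. Put
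$s(T)=T^{-1}\int_1^{1+T}\E S_0(t)\,dt$.

Now divide the time axis into windows of integer length $T$. In each window
wait for the first sweep, choosing $k$ anew at the start of every unit
interval. Whatever the past, the mean time until this sweep is completed is
$1/\pi_N$. All entropies lie between $0$ and $\ln N$. The mean entropy in
every window therefore differs from $s(T)$ by at most
$\ln N/(\pi_NT)+o(1)$, where $o(1)$ tends to zero with $\eps$ uniformly over
the windows. Since $T$ is arbitrary, both of the following limits exist, and
\begin{equation}
\ln\W_0(N)=\lim_{\eps\to0}\ln\W^{(1)}=\lim_{T\to\infty}s(T).
\label{limit}
\end{equation}

\subsection{Upper Bound on the Localization Width}

The height $h_*$ increases by one exactly when a collision occurs on a bond
that touches a highest disk. There are at least $K_*$ such bonds, so
\begin{equation}
\frac{d}{dt}\E h_*\geq\E K_* .
\end{equation}
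The time average of $\E K_*$ is thus at most $U_N$. Equations (\ref{S0}) and
(\ref{limit}), with the concavity of the logarithm, give $\W_0(N)\leq U_N$.

To bound $U_N$, let $B_k$ be the height produced by the last collision on the
bond $(k,k+1)$, or $0$ if there has been none. A collision on this bond
replaces $B_k$ by $1+\max(B_{k-1},B_k,B_{k+1})$. If we bound the maximum of
the three exponentials by their sum, we find that $Y=\sum_k(7/3)^{B_k}$
satisfies $d\,\E Y/dt\leq(7-1)\E Y$. By Jensen's inequality,
\begin{equation}
U_N\leq\frac{6}{\ln(7/3)}<7.1 .
\end{equation}
The process $B_k$ is ballistic deposition on a ring. Bounds of this kind on
its speed, including sharper ones, are known \cite{Ata01,Bra20}, and the
simulations of Ref.~\cite{Tan05b} indicate $U_{50}\approx4$.

\subsection{Lower Bound on the Localization Width}

Put $\delta=1/10$. At a time $t$ after the sweep choose a highest pair
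$(i,i+1)$. Let $\mathcal{B}$ be the set of bonds starting at $i-2,\dots,i+2$;
there are at most five of them. Consider two events in the interval
$[t,t+\delta]$.
\begin{itemize}
\item[(a)] Exactly three collisions occur in $\mathcal{B}$, on the bonds
$(i,i+1)$, $(i-1,i)$ and $(i+1,i+2)$, in this order.
\item[(b)] The collisions outside $\mathcal{B}$, applied by themselves to the
heights at time $t$, do not raise $h_*$.
\end{itemize}
Given the past, these events are independent, and (a) has probability at
least $\delta^3e^{-5\delta}/6$. By monotonicity of the rule (\ref{brick}),
the probability that (b) fails is at most $\E[h_*(t+\delta)-h_*(t)]$. The
time average of this quantity is at most $\delta U_N<0.71$.

Suppose that both events occur. Then at time $t+\delta$ the four disks
$i-1,\dots,i+2$ have height $h_*(t)+2$, and no other disk is higher than
$h_*(t)$. Label the three collisions in (a) by $0$, $1$ and $2$, and let
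$\theta_0,\theta_1,\theta_2$ be their times. By Eq.~(\ref{beta}), the weights
of the two highest pairs are proportional to
\begin{equation}
(t+\delta-\theta_l)^2\,(\theta_l-\theta_0)^2\,\kappa_l^2\,(w_l\cdot w_0')^2,
\qquad l=1,2 .
\end{equation}
Their ratio is almost surely finite and nonzero. Its conditional law does not
depend on $N$, on the past, or on the event (b). On these events
$S_0(t+\delta)-\ln2$ therefore has a positive conditional mean that is
independent of $N$. Since $S_0\geq\ln2$ at all times, Eq.~(\ref{limit}) gives
$\ln\W_0(N)\geq\ln2+c$. This completes the proof of Result 2.

\section{Conclusion and Remarks}
\label{sec:con}

For the two-dimensional gas under molecular chaos, we have shown that the
$n$-th Lyapunov vector is carried by $O(n)$ disks, apart from a mean weight
of order $\rho^{1/4}$, however large the system is. The first $n$ vectors
together occupy a number of disks of order exactly $n$. The link with the
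Krylov relation observed in Ref.~\cite{Tan03} appears in
Eq.~(\ref{sumrule}). The same factor $\ln(1/\rho)$ measures both the
available growth rate and the effect of one heavy collision, and it cancels
from the number of disks involved.

For the quasi-one-dimensional model, the width of the leading vector stays
bounded in the low density limit but does not tend to $2$. The two disks
leaving a collision can each pass the perturbation on to a neighbor, and the
two resulting pairs have amplitudes of the same order in $\rho$. The limit
$\W^{(n)}\to2$ proposed in Ref.~\cite{Tan05a} thus fails in this model
already at $n=1$. The linear fit in Ref.~\cite{Tan03} at the lowest density
gives $\W^{(1)}\approx2.25$, which is compatible with a limit slightly above
$2$.

Several points remain open. Both results are theorems about the stated
collision statistics, and we have not derived these statistics from the
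deterministic motion. For a single vector, Result 1 is an upper bound. It
does not determine the slope of the linear branch or the position of its
bending point. We do not know whether the factor $N^{C\rho^{1/4}}$ in
Eq.~(\ref{width}) can be removed. Finally, Result 1 does not cover the
quasi-one-dimensional system. There the collisions probe only differences
between neighbors, so that [B] fails for long-wavelength displacements, and a
further argument is needed for $n\geq2$.

\appendix

\section{Inequality for the Largest Lyapunov Exponent}
\label{app:A}

Here we prove [A]. The order of magnitude is the one predicted by kinetic
theory \cite{Zon98,Zon02}. We need it as a bound that is uniform in $N$, and
we control the fast disks by a velocity weight in the spirit of Povzner's
inequality \cite{Pov62}.

Define numbers $a_i(t)$ by $a_i(0)=1$ and $\dot a_i=a_i$ in free flight. In a
collision of $i$ and $j$, replace both $a_i$ and $a_j$ by
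$(1+\kappa/\eps)(a_i+a_j)$. By Eq.~(\ref{coll}), $|x_i|+|p_i|$ is at all
times at most a fixed multiple of $a_i$. For $\rho\leq0.05$ we have
$s\equiv1/\Lambda\leq1/2$. Put
\begin{equation}
\chi_i=1+|v_i|^{1/2},\qquad\psi_i=e^{|v_i|^2/8},\qquad
Z=\sum_ia_i^s\psi_i .
\end{equation}
Since $\eps^{-s}=e$ and $|g|^s\leq\chi_i\chi_j$, we have
$(1+\kappa/\eps)^s\leq1+e\kappa^s\leq4\chi_i\chi_j/\cos\phi$. Let primes
denote values after the collision. Energy conservation gives
$\psi_i'+\psi_j'=\psi_i\psi_j(1/\psi_i'+1/\psi_j')$. The contribution of the
pair $(i,j)$ to the mean rate of change of $Z$ is therefore at most
\begin{equation}
\frac2N\,\chi_i\chi_j\psi_i\psi_j\,(a_i^s+a_j^s)
\int|g|\left(\frac1{\psi_i'}+\frac1{\psi_j'}\right)d\phi
-\frac{|g|}{N}\left(a_i^s\psi_i+a_j^s\psi_j\right).
\end{equation}

As $\phi$ runs over its range, each of $v_i'$ and $v_j'$ goes once around the
circle whose diameter joins $v_i$ and $v_j$, with speed $|g|$. The integral
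is thus twice the integral of $e^{-|v|^2/8}$ along this circle. The part of
any circle inside $|v|\leq r$ has length at most $2\pi r$, so the integral is
bounded by an absolute constant.

Put $Q=N^{-1}\sum_j\chi_j\psi_j$, so that $Q\geq1$. Because the total
momentum vanishes, $N^{-1}\sum_j|g_{ij}|\geq|v_i|$. Including free flight,
the mean rate of change of $Z$ in a given state is at most
\begin{equation}
\sum_ia_i^s\psi_i\left[s+CQ(1+|v_i|^{1/2})-|v_i|\right]\leq CQ^2Z .
\end{equation}
The inequality $\ln(1+z)\leq z$ now gives $d\,\E\ln Z/dt\leq C\,\E Q^2$.

In equilibrium $|v_1|^2$ has the law of $D(\omega_1^2+\omega_2^2)$, where
$D=2N-2$ and $\omega$ is uniform on the unit sphere in $\mathbb{R}^D$. Hence
\[
\E|v_1|^{2k}=\frac{2^kk!\,D^k}{D(D+2)\cdots(D+2k-2)}\leq2^kk! ,
\]
and $\E e^{|v_1|^2/3}\leq3$. It follows that
$\E Q^2\leq\E\chi_1^2\psi_1^2\leq C$, so that $\E\ln Z(T)\leq CT+O(1)$. Since
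$\max_ia_i\leq Z^\Lambda$, inequality [A] follows.

\section{Inequality for the Spatial Part of the Lyapunov Vectors}
\label{app:B}

Here we prove [B]. All the $\alpha_{ij}$ vanish for the displacements
$z_i=a+\beta v_i$, where $a\in\mathbb{R}^2$ and $\beta\in\mathbb{R}$. For
non-collinear velocities there are no other such displacements. This is the
elementary fact that a complete graph has only trivial parallel redrawings
\cite{Whi96}. We need a quantitative version that tolerates the loss of the
heavy pairs.

Let $\mathcal{D}_1,\dots,\mathcal{D}_4$ be the circular regions of radius
$1/4$ centered at the points $(\pm1,\pm1)$ of velocity space. Points taken
from three different regions form a triangle that is uniformly nondegenerate.
Moreover, every velocity is at distance at least $3/4$ from at least three of
the regions. Let $\mathcal{G}$ be the event that each region contains at
least $cN$ of the velocities and that $\sum_i|v_i|^4\leq CN$. The equilibrium
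velocities can be generated from independent standard Gaussian vectors by
subtracting their mean and rescaling to the prescribed energy. Apply
Chebyshev's inequality to the mean, to the second and fourth sample moments,
and to the numbers of Gaussian vectors within $1/8$ of the four centers. For
suitable $c$ and $C$, this shows that $\mathcal{G}$ has probability at least
$1-C/N$.

Fix $V\in\mathcal{G}$. We may assume that $\nu/N$ is below any chosen small
absolute constant. Otherwise Eq.~(\ref{rigid}) holds with $\mathcal{A}$
empty, after $C$ is enlarged.

Choose four reference disks $j_1,\dots,j_4$ independently, with $j_k$ uniform
among the disks whose velocity lies in $\mathcal{D}_k$. Let $\mathcal{A}$ be
the set of disks $i$ that form a heavy pair with some reference disk $j$ for
which $|g_{ij}|\geq3/4$. For a displacement $x$, let $\Omega^2(x)$ be the sum
of $\alpha_{ij}^2$ over the light pairs of two reference disks. Let
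$\Sigma(x)$ be the sum of $\alpha_{ij}^2$ over the light pairs containing a
reference disk.

A given disk is a reference disk with probability at most $C/N$, and a given
pair consists of two reference disks with probability at most $C/N^2$. Write
$\bar\Delta=\overline{\Delta(x^{(m)})}$. By the definitions (\ref{nudelta}),
the probability that some two reference disks form a heavy pair is at most
$C\nu/N$, which we may assume to be less than $1/5$. The expectations of
$|\mathcal{A}|$, $\overline{\Omega^2}$ and $\overline{\Sigma}$ are at most
$C\nu$, $C\bar\Delta/N$ and $C\bar\Delta$, respectively. By Markov's
inequality there is a choice of reference disks for which all six of their
mutual pairs are light and
\begin{equation}
|\mathcal{A}|\leq C\nu,\qquad
N\,\overline{\Omega^2}+\overline{\Sigma}\leq C\bar\Delta .
\label{anchors}
\end{equation}
We fix this choice.

Let $x$ be one of the $x^{(m)}$. Write $x=z+r$ with $z_i=a+\beta v_i$,
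choosing $a$ and $\beta$ so that $r_{j_1}=0$ and
$r_{j_2}\cdot g_{j_1j_2}=0$. The $\alpha_{ij}$ are the same for $r$ as for
$x$, so $|r_{j_2}|\leq C\Omega$. For $j=j_3$ or $j_4$, the quantities
$\alpha_{jj_1}$ and $\alpha_{jj_2}$ then control the cross products of $r_j$
with two sides of a nondegenerate triangle. Hence $|r_j|\leq C\Omega$ for all
four reference disks.

If $i\notin\mathcal{A}$, then $i$ forms light pairs with three reference
disks $j$, $k$ and $l$. We have the identity
\begin{equation}
(v_k-v_j)\times r_i=\alpha_{ij}-\alpha_{ik}+g_{ij}\times r_j-g_{ik}\times r_k,
\end{equation}
and the same identity with $l$ in place of $k$. Together they give
\[
|r_i|\leq C\left[|\alpha_{ij}|+|\alpha_{ik}|+|\alpha_{il}|
+(1+|v_i|)\,\Omega\right].
\]
Using $\sum_i|v_i|^2=2N$, we obtain
\begin{equation}
\varrho^2\equiv\sum_{i\notin\mathcal{A}}|r_i|^2\leq C(\Sigma+N\Omega^2).
\label{resid}
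\end{equation}

It remains to control $z$. We have $|z|^2=N|a|^2+2N\beta^2$. The
Cauchy--Schwarz inequality and the bound on $\sum_i|v_i|^4$ give
\begin{equation}
\sum_{i\in\mathcal{A}}|z_i|^2
\leq2|\mathcal{A}|\,|a|^2+2\beta^2\sum_{i\in\mathcal{A}}|v_i|^2
\leq\zeta|z|^2,\qquad\zeta=C\sqrt{\nu/N},
\end{equation}
and we may assume $\zeta\leq1/2$. Put
$X^2=\sum_{i\notin\mathcal{A}}|x_i|^2$. Then
$|z|^2\leq2\sum_{i\notin\mathcal{A}}|z_i|^2\leq2(X+\varrho)^2$. The
conditions $\sum_ix_i=0$ and $V\cdot x=0$ imply $x\cdot z=0$. With
$|x|\leq1$, it follows that
\begin{equation}
X^2=-\sum_{i\in\mathcal{A}}x_i\cdot z_i+\sum_{i\notin\mathcal{A}}x_i\cdot r_i
\leq\sqrt{2\zeta}\,(X+\varrho)+X\varrho .
\end{equation}
Hence $X^2\leq C(\zeta+\varrho^2)$. Taking the mean over $m\in I$ and using
Eqs.~(\ref{anchors}) and (\ref{resid}) proves Eq.~(\ref{rigid}).

\end{document}
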